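\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\avg}{\operatorname{avg}}

\title[Weak kernel approximations and their limits]{Weak kernel approximations for Volterra equations and their limits}
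\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finitely many expectations at a single time determine the fractional kernel $t^{H-1/2}$, with a stability exponent that does not depend on $H\in(0,1/2)$. More precisely, we exhibit one linear stochastic Volterra equation with the following property. If the fractional kernel is replaced by any square-integrable kernel, then the error in the moments of order at most six is bounded below by a constant times the $40$th power of the strong error. Consequently, the best weak error of an $N$-factor Markovian approximation is $\exp(-\Theta(\sqrt{HN}))$, with absolute constants in the exponent. Weak and strong approximation thus need the same order of factors, and the rates uniform in $H$ that are known for the rough Heston model do not extend to general Volterra equations, whatever the nodes and weights. As an application, we prove that matching the time-augmented expected It\^o Volterra signature up to the fixed level five converges at this optimal order.
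\end{abstract}

\maketitle

\section{Introduction}

Markovian approximation is a standard way to compute with a stochastic Volterra equation
\begin{equation}\label{eq:sve}
Y^i_t=\xi^i+\int_0^tK^i(t-s)\,b^i(Y_s)\dd s+\int_0^tK^i(t-s)\,\sigma^i(Y_s)\cdot\dd B_s,\qquad 0\le t\le 1 .
\end{equation}
As in rough volatility models, we assume that each $K^i$ is either the constant $1$ or the fractional kernel
\[
k(t)=t^{H-1/2},\qquad 0<H<1/2 .
\]
One keeps the coefficients and replaces $k$ by another kernel $K$. We write $Y(K)$ for the resulting solution. If $K$ is a sum of $N$ exponentials, then $Y(K)$ is a function of a diffusion with $N$ factors per component. The basic question is how large $N$ has to be for a given accuracy $\varepsilon$.

For Lipschitz coefficients the strong error is governed by the $L^2$ distance $\|K-k\|$, which can be made as small as $\exp(-c\sqrt{HN})$ \cite{AK,BB1}. This rate degenerates for small $H$, the regime of interest in finance. Most applications, however, only require expectations. For option prices in the rough Heston model, Bayer and Breneis \cite{BB2} obtained the weak rate $\exp(-2.38\sqrt{(H+1/2)N})$, which does not degenerate. For general equations, Cuchiero, Hager, Pachschw\"oll and Pelizzari \cite{CHPP} expand $\EE[f(Y_1(K))]$ in the expected It\^o Volterra signature. They propose to choose $K$ by matching its low-order coordinates, by analogy with cubature on Wiener space, and they support this proposal numerically.

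This raises two questions. Can a good choice of $K$ give, for general equations, a weak rate that survives as $H\to0$, or a weak order as high as we please, as in cubature? And does matching at a fixed level converge at all as $N\to\infty$?

Both questions are answered by one inequality. We construct a linear equation of the form \eqref{eq:sve} whose coefficients do not depend on $H$. Let $\cE(K)$ be the largest error in its moments of order at most six at time $1$. Then for every real kernel $K\in L^2(0,1)$,
\begin{equation}\label{eq:intro}
\min\{1,\|K-k\|\}^{40}\le C_H\,\cE(K).
\end{equation}
No sign, monotonicity or smoothness is required of $K$. The important feature is that the exponent is independent of $H$. It follows that, for large $N$,
\begin{equation}\label{eq:intro2}
e^{-356\sqrt{HN}}\le\inf\{\cE(K):K\text{ has }N\text{ factors}\}\le e^{-0.8\sqrt{HN}} .
\end{equation}

Let us explain where the difficulty lies. The kernel $k$ solves a linear differential equation, and the squared residual of this equation is a second moment. This quickly gives \eqref{eq:intro} with the exponent $2+2/H$, see Lemma~\ref{lem:macro}. That bound is compatible with rates uniform in $H$: the residual sees an error on the time scale $\delta$ with weight $\delta^{2+2H}$, whereas the strong error at this scale is $\delta^H$. To obtain weights $\delta^{O(H)}$, we use integrals in which every time variable carries two kernel factors. The key observation is that the Fourier transform of $k^2$ has constant phase on each half-line, and that this is a quadratic relation. Up to a boundary term, the sum of squares
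\[
\int_\RR|\hat K(iy)|^2\Big(\Re\hat\nu(iy)^2-\cos(2\pi H)\,|\hat\nu(iy)|^2\Big)^2\dd y,\qquad \nu=K^2,
\]
is a combination of fourth moments of our equation. It vanishes at $K=k$ and has scaling weight $\delta^{10H}$. A blow-up argument at the scale $\|K-k\|^{1/H}$ then shows that, together with one further square, it controls the whole $L^2$ error.

The paper makes the following contributions.
\begin{itemize}
\item Five explicit polynomial functionals of the kernel determine $k$, with a H\"older stability exponent independent of $H$ (Theorem~\ref{thm:rigid}).
\item No kernel substitution has, for all equations, a weak order exceeding $40$ times its strong order (Theorem~\ref{thm:weak}).
\item Weak accuracy $\varepsilon$ at a fixed maturity requires $N\asymp H^{-1}\log^2(1/\varepsilon)$ factors, with absolute constants as $\varepsilon\to0$. Signed weights and complex nodes do not help (Theorem~\ref{thm:factors}).
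\item Matching the time-augmented expected signature up to level five converges at this order, for all Lipschitz equations at once. Exact matching is impossible from level three on (Corollary~\ref{cor:matching}).
\end{itemize}

\subsection*{Related works and literature review}
Approximation of the fractional kernel by exponentials goes back to \cite{CC} and was developed for Volterra equations in \cite{AE,Harms,AK}. Root-exponential strong rates were proved in \cite{BB1} and extended to H\"older norms in \cite{CKP}. Weak upper bounds are known for the rough Heston model \cite{AE,BB2} and for integrated Volterra processes \cite{BMM}. Kernels tailored to a given pricing task are studied in \cite{Chagas}. We are not aware of an earlier lower bound for the weak error at a fixed maturity that applies to all approximating kernels. The weak error of time discretisations \cite{Gassiat} and cubature for Volterra equations \cite{FZ} are different problems, since there the noise is changed as well.

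Root-exponential lower bounds for approximating a power \emph{in norm} are classical, starting with Newman \cite{Newman}. The sharp constant for uniform approximation by exponential sums was recently found by Darrow \cite{Darrow}. Our Lemma~\ref{lem:hankel} is a crude bound of this kind, included for completeness. What is new is the passage from finitely many expectations to the norm.

Several ideas come from elsewhere. Forcing an infinite-dimensional object by finitely many graph integrals, through sums of squares, is the idea behind the finitely forcible graphons of Lov\'asz and Szegedy \cite{LS}. We use a ground state representation as in \cite{FLS}. The Liouville theorem in Lemma~\ref{lem:liouville} is in the spirit of \cite{NN}. For standard facts on Hardy spaces we refer to \cite{Duren}.

\subsection{Notation}
We fix $H\in(0,1/2)$ and put $\alpha=H+1/2$, so that $k(t)=t^{\alpha-1}$. Other horizons and normalisations of $k$ reduce to ours by scaling. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $H$. The norm of $L^2(0,1)$ is $\|\cdot\|$ and that of $L^p(0,\infty)$ is $\|\cdot\|_p$. Convolutions are taken on the half-line, $\hat f$ is the Laplace transform, and $\mathrm B$ is the beta function. All kernels are real. For a kernel $K$ we always write
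\[
g=K-k,\qquad \nu=K^2,\qquad \nu_0=k^2,\qquad h=\nu-\nu_0=2kg+g^2 .
\]
Thus $\hat k(w)=\Gamma(\alpha)w^{-\alpha}$ and $\hat\nu_0(w)=\Gamma(2H)w^{-2H}$.

\section{Kernel functionals, moments and expected signatures}\label{sec:functionals}

We first introduce the five functionals that enter the rigidity theorem. We then realise them in two ways: as moments of a linear equation, and as combinations of expected signature coordinates.

\subsection{Five functionals}
Let $c_H=\mathrm B(2H,2H)/\mathrm B(\alpha,2H)$ and $\gamma=\cos(2\pi H)$.

\begin{definition}
For a locally square-integrable kernel $K$, put $\varphi_0=K$, $\varphi_j=K*\nu^{*j}$, and
\begin{gather*}
r(t)=tK(t)-\alpha\int_0^tK,\qquad \varrho=\varphi_2-c_H\,K*(K\varphi_1),\\
P_K=\tfrac12\varphi_4\varphi_0-2\gamma\,\varphi_3\varphi_1+\big(\tfrac12+\gamma^2\big)\varphi_2^2,\qquad q(K)=\int_0^1P_K .
\end{gather*}
The \emph{defect} of $K$ is
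\[
\fd(K)=\fd_0(K)+\|\varrho\|^2+|q(K)-q(k)|,\qquad \fd_0(K)=\Big|\int_0^1g\Big|+\Big|\int_0^1h\Big|+\|r\|^2 .
\]
\end{definition}

For $K=k$ we have $r=0$. We also have $\varrho=0$, because $\nu_0*\nu_0=\mathrm B(2H,2H)t^{4H-1}$ and $k\,(k*\nu_0)=\mathrm B(\alpha,2H)t^{4H-1}$. Hence each of the five terms of $\fd(K)$ is the difference between the values of a polynomial functional at $K$ and at $k$. Young's inequality gives $\|(f_1f_2)*f_3\|\le\|f_1\|\|f_2\|\|f_3\|$. So $\varphi_j$, $\varrho$ and $q$ depend on $K\in L^2(0,1)$ in a locally Lipschitz way.

\subsection{A linear Volterra equation}
Let $B^0,\dots,B^4,\tilde B^1,\dots,\tilde B^4$ be independent Brownian motions. Write $K*(A\dd B)$ for the process $\int_0^tK(t-s)A_s\dd B_s$. Define
\begin{equation}\label{eq:system}
\begin{gathered}
X=K*\dd B^0,\qquad G=K*1,\qquad \tau_t=t,\qquad I_t=\int_0^tX_s\dd s,\qquad S=K*(\tau\dd B^0),\\
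U^j=K*(U^{j-1}\dd B^j),\qquad V^j=K*(V^{j-1}\dd B^j)\quad(1\le j\le4),\qquad F=K*\dd B^2,
\end{gathered}
\end{equation}
where $U^0=X$ and $V^0=1$. Define $\tilde U^j,\tilde V^j,\tilde F$ in the same way with $\tilde B^j$ in place of $B^j$, again starting from $\tilde U^0=X$ and $\tilde V^0=1$.

These $23$ processes form a solution $Y(K)$ of an equation of type \eqref{eq:sve} with affine coefficients. In particular, $Y(K)$ is a polynomial Volterra process in the sense of \cite{PVP}. Only $\tau$ and $I$ have kernel $1$. The system is triangular, so it is solved explicitly by iterated integrals. Its weak error is
\[
\cE(K)=\max_{|m|\le6}\big|\EE[Y_1(K)^m]-\EE[Y_1(k)^m]\big|,
\]
where $m$ runs over multi-indices. Note that $\|K-k\|^2=\EE|X_1(K)-X_1(k)|^2$ is the squared strong error of the first component.

\begin{lemma}\label{lem:moments}
We have $\fd(K)\lesssim\cE(K)$. If $\|K-k\|\le1$, then $\cE(K)\lesssim\|K-k\|$.
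\end{lemma}

\begin{proof}
Clearly $G_1=\int_0^1K$ and $\EE[X_1^2]=\int_0^1K^2$. By the stochastic Fubini theorem,
\[
X_1-S_1-\alpha I_1=\int_0^1r(1-s)\dd B^0_s,
\]
so $\|r\|^2$ is a combination of second moments.

The It\^o isometry in $B^j$ gives $\EE[U^j_tV^j_t\mid B^0,\dots,B^{j-1}]=(\nu*(U^{j-1}V^{j-1}))(t)$. By induction,
\[
\EE[U_t^jV_t^j\mid B^0]=\int_0^t\varphi_j(t-s)\dd B^0_s .
\]
Similarly, $\EE[V_1^2F_1\mid B^0,B^1]=(\nu*V^1)(1)=\int_0^1\varphi_1(1-v)\dd B^1_v$. Therefore
\[
\EE[U_1^1V_1^2F_1\mid B^0]=\int_0^1(K\varphi_1)(1-v)X_v\dd v=\int_0^1\big(K*(K\varphi_1)\big)(1-s)\dd B_s^0 .
\]
Given $B^0$, the processes with and without tilde are independent and have the same law. With $A=U_1^2V_1^2-c_HU_1^1V_1^2F_1$ and its copy $\tilde A$, we obtain
\[
\int_0^1\varphi_j\varphi_l=\EE[U_1^jV_1^j\tilde U_1^l\tilde V_1^l],\qquad \|\varrho\|^2=\EE[A\tilde A].
\]
This proves the first claim. For the second, the Burkholder--Davis--Gundy and Minkowski inequalities give, for $p\ge2$,
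\[
\|(K*(Z\dd B))_t\|_{L^p(\Omega)}\le C_p\|K\|\sup_{s\le1}\|Z_s\|_{L^p(\Omega)} .
\]
By induction along \eqref{eq:system}, the map $K\mapsto Y_1(K)\in L^p(\Omega)$ is locally Lipschitz.
\end{proof}

\subsection{Expected signature coordinates}
Consider the time-augmented Gaussian Volterra driver with components $t$, $K*\dd t$ and $K*\dd B$. By \cite[Section~3.4]{CHPP}, the non-vanishing coordinates of level $n$ of its expected It\^o Volterra signature on $[0,1]$ are the integrals
\begin{equation}\label{eq:mu}
\boldsymbol\mu^{\mathbf a}(K)=\int_{0<s_1<\dots<s_n<1}w_1\cdots w_n\dd s .
\end{equation}
Here each $w_l$ is one of $1$, $K(s_i-s_l)$ and $K(s_i-s_l)K(s_j-s_l)$, with $l<i,j\le n+1$ and $s_{n+1}=1$. The index $\mathbf a$ records these choices. The reader may take \eqref{eq:mu} as a definition. Let $d_L(K)$ be the maximum of $|\boldsymbol\mu^{\mathbf a}(K)-\boldsymbol\mu^{\mathbf a}(k)|$ over all coordinates of level at most $L$.

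\begin{lemma}\label{lem:signature}
We have $\fd_0(K)\lesssim d_3(K)$ and $\fd(K)\lesssim d_5(K)$. If $\|K-k\|\le1$, then $d_5(K)\lesssim\|K-k\|$.
\end{lemma}

\begin{proof}
The integrals $\int_0^1K$ and $\int_0^1K^2$ are coordinates of level one. Next,
\begin{align*}
r(1-s)&=\int_s^1\big(K(1-s)-\alpha K(v-s)\big)\dd v,\\
\varphi_j(1-s)&=\int_{s<v_1<\dots<v_j<1}K(v_1-s)\,\nu(v_2-v_1)\cdots\nu(1-v_j)\dd v,\\
\big(K*(K\varphi_1)\big)(1-s)&=\int_{s<v<u<1}K(v-s)\,K(1-v)K(u-v)\,\nu(1-u)\dd v\dd u .
\end{align*}
Multiply two such expressions, integrate over $s$, and split the domain according to the order of the time variables. This writes $\|r\|^2$ as a combination of coordinates of level three, and $\|\varrho\|^2$ and $q(K)$ as combinations of coordinates of level five.

Finally, integrating \eqref{eq:mu} successively in $s_1,s_2,\dots$ with the Cauchy--Schwarz inequality shows that it is a bounded multilinear form in its kernel factors.
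\end{proof}

\section{Rigidity of the fractional kernel}\label{sec:rigid}

The following theorem is the main result of the paper.

\begin{theorem}\label{thm:rigid}
For every $H\in(0,1/2)$ there is $C_H<\infty$ such that every real $K\in L^2(0,1)$ satisfies
\[
\min\{1,\|K-k\|\}^{40}\le C_H\,\fd(K).
\]
\end{theorem}

The proof has three steps. We control $K$ away from the origin, we identify $q(K)-q(k)$ with a sum of squares, and we magnify the remaining error near the origin.

\subsection{Control away from the origin}

\begin{lemma}\label{lem:macro}
If $\fd_0(K)\le\omega^2\le1$ with $\omega\ge0$, then $\|tg\|\lesssim\omega$ and $\|g\|\lesssim\omega^{H/(1+H)}$.
\end{lemma}

\begin{proof}
Put $g_1(t)=\int_0^tg$. Then $r=tg-\alpha g_1$, that is, $(t^{-\alpha}g_1)'=t^{-\alpha-1}r$. Extending $r$ by zero beyond $1$, we get
\[
g_1(t)=t^\alpha g_1(1)-\int_1^\infty x^{-\alpha-1}r(tx)\dd x .
\]
Minkowski's inequality gives $\|g_1\|\lesssim\omega$, and hence $\|tg\|\lesssim\omega$. We may now assume $\omega>0$. Splitting $\int_0^1kg$ at $\delta\in(0,1]$ gives
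\[
\|g\|^2=\int_0^1h-2\int_0^1kg\lesssim\omega^2+\delta^H\|g\|+\delta^{H-1}\omega .
\]
The choice $\delta=\omega^{1/(1+H)}$ yields $\|g\|\lesssim\delta^H$.
\end{proof}

Since $2+2/H\le40$ for $H\ge1/19$, the lemma proves Theorem~\ref{thm:rigid} in this range. \emph{For the rest of this section and in the appendix we assume $H<1/19$.}

\subsection{A sum of squares on the imaginary axis}
For $\zeta\in\mathbb C$ put
\begin{equation}\label{eq:Phi}
\Phi(\zeta)=\Re\zeta^2-\gamma|\zeta|^2=-2\,\Im(e^{i\pi H}\zeta)\,\Im(e^{-i\pi H}\zeta).
\end{equation}
Since $\arg\hat\nu_0(iy)=\mp\pi H$ for $\pm y>0$, we have $\Phi(\hat\nu_0(iy))=0$.

Let $K=k+g$ be a kernel on $(0,\infty)$, where $g\in L^2$ has compact support. Define
\[
Q(K)=\int_\RR|\hat K(iy)|^2\,\Phi(\hat\nu(iy))^2\dd y\in[0,\infty],\qquad \Theta_z(K)=\int_0^\infty e^{-zt}K(t)(K*\nu)(t)\dd t\quad(z>0).
\]
Then
\begin{equation}\label{eq:rhohat}
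\hat\varrho(z)=\hat K(z)\big(\hat\nu(z)^2-c_H\Theta_z(K)\big),\qquad \hat\nu_0(z)^2=c_H\Theta_z(k).
\end{equation}
Moreover $\Phi(\zeta)^2=\frac12\Re\zeta^4-2\gamma\Re(\zeta^3\bar\zeta)+(\frac12+\gamma^2)|\zeta|^4$. So Plancherel's theorem gives
\begin{equation}\label{eq:plancherel}
\int_0^\infty e^{-zt}P_K(t)\dd t=\frac1{2\pi}\int_\RR|\hat K(w)|^2\,\Phi(\hat\nu(w))^2\dd y,\qquad w=\frac z2+iy .
\end{equation}

\begin{lemma}\label{lem:local}
Let $K\in L^2(0,1)$, and assume that $\omega=\fd(K)^{1/2}$ is positive and sufficiently small. There is a kernel $K^\flat=k+g^\flat$ on $(0,\infty)$, with $g^\flat$ supported in $[0,1/10]$ and $\|K^\flat-K\|\lesssim\omega$, such that
\begin{enumerate}
\item[(i)] $Q(K^\flat)\lesssim\omega^{1/2}$;
\item[(ii)] $|\widehat{\varrho^\flat}(z)|\lesssim\omega z^{-1/2}$ for $z\ge\omega^{-1/2}$, where $\varrho^\flat$ is the function $\varrho$ built from $K^\flat$;
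\item[(iii)] $\|g^\flat\|_{L^2(\omega^{1/2},\infty)}\lesssim\omega^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:macro}, $\|g\|_{L^2(1/10,1)}\lesssim\omega$, and therefore $|\int_0^{1/10}h|\lesssim\omega$. Put $K^\flat=aK$ on $(0,1/10)$ and $K^\flat=k$ on $[1/10,\infty)$. Here $a>0$ is chosen so that $\int_0^{1/10}(K^\flat)^2=\int_0^{1/10}k^2$. Then $|a-1|\lesssim\omega$ and $\|K^\flat-K\|\lesssim\omega$.

From now on we write $K$ for $K^\flat$. By local Lipschitz continuity,
\[
|q(K)-q(k)|+\|\varrho\|+\|tg\|\lesssim\omega .
\]
This gives (iii). It also gives
\begin{equation}\label{eq:small}
\|g\|_1\lesssim\omega^{1/2},\qquad \|h\|_1\lesssim1,\qquad\|th\|_1\lesssim\omega,\qquad\int_0^\infty h=0,
\end{equation}
where the first bound follows by splitting the integral at $t=\omega$.

By Young's inequality, $\|\varrho\|_{L^2(0,t)}\lesssim t^{5H}$ for $t\ge1$. Hence $|\hat\varrho(z)|\lesssim\omega z^{-1/2}+e^{-z/2}$ for $z\ge1$, and (ii) follows.

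To prove (i), let $\varphi^0_j=k*\nu_0^{*j}$, which is a multiple of $t^{\alpha-1+2Hj}$. For $j\le4$, the difference $\varphi_j-\varphi_j^0$ is a sum of terms
\[
g*h^{*l}*\nu_0^{*(j-l)}\quad(0\le l\le j)\qquad\text{and}\qquad h^{*l}*k*\nu_0^{*(j-l)}\quad(1\le l\le j).
\]
In each term, the convolution of the factors $g$ and $h$ is supported in $[0,1/2]$. The remaining factor is a power of $t$, or is absent. Let $t\ge1$. By \eqref{eq:small}, terms of the first kind are $O(\omega^{1/2}t^{2Hj-1})$. Terms of the second kind are $O(\omega t^{\alpha-2+2H(j-1)})$, because $h$ has mean zero, and this is smaller. Consequently
\[
|P_K(t)-P_k(t)|\lesssim\omega^{1/2}t^{9H-3/2},\qquad t\ge1 .
\]
As $9H<1/2$, the function $P_K-P_k$ is integrable on $(0,\infty)$, and $|\int_0^\infty(P_K-P_k)|\lesssim\omega^{1/2}$.

Now subtract \eqref{eq:plancherel} for $k$ from \eqref{eq:plancherel} for $K$, and let $z\downarrow0$. For $|y|\le1$ we have $\hat g(w)=O(1)$ and $\hat h(w)=O(|w|)$. So the difference of the integrands is $O(|y|^{-\alpha-8H})$, which is integrable. On $\{|y|\ge1\}$, the functions $\hat K(w)$ and $\hat k(w)$ converge in $L^2$, while $\hat\nu(w)$ and $\hat\nu_0(w)$ converge boundedly. Since $\Phi(\hat\nu_0(iy))=0$, we obtain
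\[
\int_0^\infty(P_K-P_k)=\frac{Q(K)}{2\pi},
\]
and (i) follows.
\end{proof}

\subsection{Blow-up at the origin}
We call a kernel $K=k+g$ on $(0,\infty)$ \emph{admissible} if $g$ has compact support and $\|g\|_2\le1$. No bound is imposed on the size of the support. The next proposition is proved in Appendix~\ref{sec:proofs}.

\begin{proposition}\label{prop:blowup}
Let $K_n=k+g_n$ be admissible kernels, with associated functions $\varrho_n$. Suppose there are $T_n\to\infty$ and $\eta_n\to0$ such that
\[
Q(K_n)\le\eta_n,\qquad |\hat\varrho_n(z)|\le\eta_nz^{-1/2}\quad\text{for }z\ge1/T_n,\qquad\|g_n\|_{L^2(T_n,\infty)}\le\eta_n .
\]
Then $\|g_n\|_2\to0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If $\fd(K)=0$, then $K=k$ by Lemma~\ref{lem:macro}. So if the theorem fails, there are kernels $K_n$ for which $\omega_n=\fd(K_n)^{1/2}$ is positive and
\[
\omega_n=o\big(\min\{1,\|K_n-k\|\}^{20}\big).
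\]
In particular $\omega_n\to0$. Let $K_n^\flat$ be given by Lemma~\ref{lem:local}, and put $E_n=\|g_n^\flat\|_2$. By Lemmas~\ref{lem:macro} and~\ref{lem:local},
\[
\omega_n=o(E_n^{20}),\qquad E_n\lesssim\omega_n^{H/(1+H)} .
\]
Set $\ell_n=E_n^{1/H}$ and $T_n=\omega_n^{1/2}/\ell_n$. Then $T_n\to\infty$, because $\ell_n\lesssim\omega_n^{1/(1+H)}$.

Define $\bar K_n(t)=\ell_n^{1-\alpha}K_n^\flat(\ell_nt)$. This scaling fixes $k$, and $\|\bar K_n-k\|_2=\ell_n^{-H}E_n=1$. It transforms $\hat K(w)$, $\hat\nu(w)$ and $\hat\varrho(z)$ into $\ell_n^{-\alpha}\hat K(w/\ell_n)$, $\ell_n^{-2H}\hat\nu(w/\ell_n)$ and $\ell_n^{-\alpha-4H}\hat\varrho(z/\ell_n)$, respectively. Hence it multiplies $Q$ by $\ell_n^{-10H}$. By Lemma~\ref{lem:local}, the kernels $\bar K_n$ satisfy the hypotheses of Proposition~\ref{prop:blowup} with
\[
\eta_n\lesssim\frac{\omega_n^{1/2}}{E_n^{10}}+\frac{\omega_n}{E_n^5}+\frac{\omega_n^{1/2}}{E_n}\longrightarrow0 .
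\]
This contradicts $\|\bar K_n-k\|_2=1$.
\end{proof}

\section{Application: the cost of weak kernel approximation}\label{sec:application}

We return to arbitrary $H\in(0,1/2)$. Combining Theorem~\ref{thm:rigid} with Lemmas~\ref{lem:moments} and~\ref{lem:signature} gives the following two-sided comparison of weak and strong errors.

\begin{theorem}\label{thm:weak}
Every real $K\in L^2(0,1)$ satisfies
\[
\min\{1,\|K-k\|\}^{40}\lesssim\cE(K)\qquad\text{and}\qquad\min\{1,\|K-k\|\}^{40}\lesssim d_5(K).
\]
If $\|K-k\|\le1$, then $\cE(K)+d_5(K)\lesssim\|K-k\|$.
\end{theorem}

\begin{remark}
(i) A single payoff suffices, at the price of doubling the exponent. Adjoin an independent copy $Y'$ of $Y$, put $c_m=\EE[Y_1(k)^m]$, and let $f(y,y')=\sum_{|m|\le6}(y^m-c_m)((y')^m-c_m)$. Then $\EE f(Y_1,Y_1')$ vanishes for the kernel $k$ and is at least $\cE(K)^2$ for the kernel $K$.

(ii) If moments are compared at all times $t\le1$, then $\tau$, $I$ and $S$ can be removed, so that every component carries the kernel $K$. Indeed, an error of at most $\varepsilon$ then bounds $\int_0^tg$ and $\int_0^th$ uniformly in $t$. Integration by parts in $\|tg\|^2=\int_0^1t^2h-2\int_0^1t^2kg$ gives $\|tg\|^2\lesssim\varepsilon$. This bound was the only use of $r$.
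\end{remark}

\subsection{The number of factors}
Let $\cK_N$ be the class of kernels $K(t)=c^\top e^{tA}b$ with $A\in\RR^{N\times N}$ and $b,c\in\RR^N$. These are the kernels that admit a linear time-homogeneous lift with $N$ factors. They include all real sums of $N$ exponentials with complex weights and nodes. Let $\cK_N^+\subset\cK_N$ be the sums with nonnegative weights and nodes.

By \cite[Theorem 2.1 and its proof]{BB1}, see also \cite[(1.9)]{BB2}, there are kernels in $\cK_N^+$ whose distance to $k$ is at most a power of $N$ times
\[
\exp\Big(-1.064\Big(1+\frac{H}{3/2-H}\Big)^{-1/2}\sqrt{HN}\Big).
\]
Since $H/(3/2-H)\le1/2$, it follows that
\begin{equation}\label{eq:BB}
\inf_{K\in\cK_N^+}\|K-k\|\lesssim e^{-0.85\sqrt{HN}} .
\end{equation}
We need a converse.

\begin{lemma}\label{lem:hankel}
For all sufficiently large $N$ and all $K\in\cK_N$, we have $\|K-k\|\gtrsim N^{-2}e^{-2\pi\sqrt{2HN}}$.
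\end{lemma}

\begin{proof}
Let $a=\pi\sqrt{2/(HN)}$ and $x_j=Ne^{ja}$ for $0\le j\le N$. Choose real numbers $u_j$, not all zero, such that $f(t)=\one_{(0,1/2)}(t)\sum_ju_je^{-x_jt}$ satisfies the $N$ linear conditions $\int e^{sA}b\,f(s)\dd s=0$. Then $\int_0^1K\,(f*f)=0$. Since $k(t)=\Gamma(1-\alpha)^{-1}\int_0^\infty e^{-xt}x^{-\alpha}\dd x$, Young's inequality gives
\begin{equation}\label{eq:hankel}
\frac1{\Gamma(1-\alpha)}\int_0^\infty\hat f(x)^2x^{-\alpha}\dd x=\int_0^1(k-K)(f*f)\le\|K-k\|\,\|f\|_{4/3}^2 .
\end{equation}
Put $\sigma=(1-\alpha)/2$ and $\beta_j=u_jx_j^{\sigma-1}$. Then $\|f\|_{4/3}\le\sum_j|\beta_j|x_j^{H/2}$, so that
\[
\|f\|^2_{4/3}\lesssim N^2e^{HNa}|\beta|^2 .
\]
The function $f_0(x)=\sum_ju_j/(x+x_j)$ has Mellin transform $\frac{\pi}{\sin\pi(\sigma+i\xi)}\sum_j\beta_jx_j^{i\xi}$ at $\sigma+i\xi$. We apply the Mellin--Plancherel formula, restrict to $|\xi|\le\pi/a$, and use $|\sin\pi(\sigma+i\xi)|\le e^{\pi|\xi|}$. This gives
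\[
\int_0^\infty f_0(x)^2x^{-\alpha}\dd x\ge\frac{\pi^2}ae^{-2\pi^2/a}|\beta|^2 .
\]
Finally, $f_0(x)-\hat f(x)=\sum_ju_je^{-(x+x_j)/2}/(x+x_j)$ has norm $O(\sqrt Ne^{-N/2}|\beta|)$ in $L^2(x^{-\alpha}\dd x)$. This is negligible for large $N$. The claim now follows from \eqref{eq:hankel}, because $2\pi^2/a+HNa=2\pi\sqrt{2HN}$.
\end{proof}

\begin{theorem}\label{thm:factors}
For every $H\in(0,1/2)$ and all sufficiently large $N$,
\[
e^{-356\sqrt{HN}}\le\inf_{K\in\cK_N}\cE(K)\le\inf_{K\in\cK_N^+}\cE(K)\le e^{-0.8\sqrt{HN}} .
\]
The same holds with $d_5$ in place of $\cE$. In particular, as $\varepsilon\to0$, the least number of factors that achieves weak error $\varepsilon$ lies between two absolute constants times $H^{-1}\log^2(1/\varepsilon)$.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:weak} with \eqref{eq:BB} and Lemma~\ref{lem:hankel}, and note that $80\sqrt2\,\pi<356$.
\end{proof}

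\subsection{Convergence of signature matching}
The estimate that limits weak approximation also justifies the matching principle of \cite{CHPP}. The level need not grow with $N$.

\begin{corollary}\label{cor:matching}
Let $K_N\in L^2(0,1)$ satisfy $d_5(K_N)\le2\inf_{\cK_N^+}d_5$. This holds, for instance, for near-minimisers of $d_5$ over $\cK_N^+$ or $\cK_N$. Then, for large $N$,
\[
\|K_N-k\|\lesssim e^{-0.02\sqrt{HN}} .
\]
For every equation \eqref{eq:sve} with Lipschitz coefficients, there is a constant $C$ such that for large $N$,
\[
\sup_{t\le1}\|Y_t(K_N)-Y_t(k)\|_{L^2(\Omega)}\le Ce^{-0.02\sqrt{HN}} .
\]
Moreover, $\|K-k\|\lesssim d_3(K)^{H/(2+2H)}$ whenever $d_3(K)\le1$. In particular, no kernel other than $k$ matches all coordinates up to level three.
\end{corollary}

\begin{proof}
The first bound follows from Theorems~\ref{thm:weak} and~\ref{thm:factors}. The second is then the usual strong estimate in terms of $\|K_N-k\|$, obtained from the It\^o isometry and Gronwall's lemma as in \cite{AK}. Its constant is uniform for large $N$. Indeed, $K_N\to k$ in $L^2(0,1)$, so $\int_0^1e^{-\lambda t}K_N(t)^2\dd t$ tends to zero as $\lambda\to\infty$, uniformly in $N$. The last statement follows from Lemmas~\ref{lem:signature} and~\ref{lem:macro}, together with $\|K\|^2\le\|k\|^2+d_3(K)$.
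\end{proof}

\begin{remark}
We point out what is not proved here. The constant in Theorem~\ref{thm:rigid} comes from a compactness argument when $H<1/19$ and is not explicit. We do not claim that the exponent $40$ or the constants in Theorem~\ref{thm:factors} are optimal. The lower bounds concern the substitution of one kernel for $k$, with the coefficients unchanged. They are attained by the equation \eqref{eq:system}, and particular models such as rough Heston do better. Finally, Corollary~\ref{cor:matching} does not cover the level-two loss without time augmentation that is used in the experiments of \cite{CHPP}.
\end{remark}

\appendix

\section{Technical proofs for Section~\ref{sec:rigid}}\label{sec:proofs}

We prove Proposition~\ref{prop:blowup}. Two lemmas first show that $g_n^2$ cannot escape to infinity. A Liouville theorem then identifies the weak limit of $K_n^2$. Finally we recover $K_n$ itself.

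Recall that $H<1/19$, and put
\[
p=\frac1{2H},\qquad\kappa=\frac H2 .
\]
If $\|g\|_2\le1$, the Cauchy--Schwarz inequality gives, for $z>0$,
\begin{equation}\label{eq:basic}
|\hat g(z)|\le z^{-1/2},\qquad\sup_{y\in\RR}|\hat h(z+iy)|\lesssim1+z^{-H}.
\end{equation}
Hence there is $z_0\in(0,1]$, depending only on $H$, such that
\begin{equation}\label{eq:z0}
\hat K(z)\ge\tfrac12\hat k(z)\qquad\text{for }0<z\le z_0 .
\end{equation}
By H\"older's inequality, $kg\one_{(R,\infty)}$ has norm $O(R^{-H})$ in $L^{1/(1-2H)}$. The Hausdorff--Young inequality therefore gives
\begin{equation}\label{eq:HY}
\sup_{x\ge0}\big\|(kg\one_{(R,\infty)})^{\wedge}(x+i\,\cdot)\big\|_{L^p(\RR)}\lesssim R^{-H},\qquad R>0 .
\end{equation}

\begin{lemma}\label{lem:J}
Let $K$ be admissible with $Q(K)\le1$. For all $z>0$, writing $w=z/2+iy$, we have
\begin{equation}\label{eq:J}
J(z):=\int_\RR|w|^{-1-2H}|\hat h(w)|\dd y\lesssim z^{\kappa-2H}
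\end{equation}
and
\begin{equation}\label{eq:tests}
\Big|\int_0^\infty h(t)\,t^\beta e^{-zt}\dd t\Big|\lesssim z^{\kappa-\beta},\qquad\beta\in\{0,\,2H,\,1-\alpha\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For $y>0$ let $d(y)=\Im(e^{i\pi H}\hat h(iy))$. As $e^{i\pi H}\hat\nu_0(iy)$ is real, we also have $d(y)=\Im(e^{i\pi H}\hat\nu(iy))$. Write $\avg_\lambda$ for the average over $y\in[\lambda,2\lambda]$. We claim that
\begin{equation}\label{eq:d}
\avg_\lambda|d|\lesssim\lambda^\kappa\qquad\text{for all }\lambda>0 .
\end{equation}
Splitting $kg$ at $t=1/\lambda$ and using \eqref{eq:HY}, we find
\begin{equation}\label{eq:avg}
\big(\avg_\lambda|\hat h(iy)|^p\big)^{1/p}\lesssim1+\lambda^{-H}.
\end{equation}
This proves \eqref{eq:d} for $\lambda\ge1$.

Let $\lambda\le1$, and let $\mathcal X\subset[\lambda,2\lambda]$ be the set on which
\[
|\hat g(iy)|>\tfrac12|\hat k(iy)|\qquad\text{or}\qquad|\hat h(iy)|>\tfrac12\sin(2\pi H)|\hat\nu_0(iy)| .
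\]
By Chebyshev's inequality, Plancherel's theorem and \eqref{eq:avg},
\[
|\mathcal X|/\lambda\lesssim\lambda^{2H}+\lambda^{pH}\lesssim\lambda^{2H}.
\]
H\"older's inequality then gives $\avg_\lambda(|d|\one_{\mathcal X})\lesssim\lambda^{-H+2H(1-2H)}\le\lambda^\kappa$. Outside $\mathcal X$ we have $|\hat K(iy)|\gtrsim\lambda^{-\alpha}$ and $|\Im(e^{-i\pi H}\hat\nu(iy))|\gtrsim\lambda^{-2H}$. By \eqref{eq:Phi},
\[
|d(y)|\lesssim\lambda^{\alpha+2H}|\hat K(iy)\,\Phi(\hat\nu(iy))|
\]
there. Since $Q(K)\le1$, we get $\avg_\lambda(|d|\one_{\mathcal X^c})\lesssim\lambda^{3H}$. This proves \eqref{eq:d}.

\emph{Step 2.} Since $h\in L^1$, the function $f(w)=w^{2H-1}\hat h(w)$ is analytic in the right half-plane, continuous up to the boundary except at $0$, and $O(|w|^{2H-1})$. Hence the Schwarz formula holds:
\[
f(w)=\frac1\pi\int_\RR\frac{\Re f(i\eta)}{w-i\eta}\dd\eta,\qquad\Re f(i\eta)=|\eta|^{2H-1}d(|\eta|).
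\]
It follows that
\[
J(z)\lesssim\int_0^\infty\eta^{2H-1}|d(\eta)|\,\Xi(\eta)\dd\eta,\qquad\Xi(\eta)=\int_\RR\frac{|w|^{-4H}}{|w-i\eta|}\dd y .
\]
For $\eta\le z$ we have $\Xi(\eta)\lesssim z^{-4H}$. For $\eta>z$, splitting the integral at $|y|=\eta/2$ and $|y|=2\eta$ gives $\Xi(\eta)\lesssim\eta^{-4H}\log(2+\eta/z)$. Summing over dyadic intervals with \eqref{eq:d}, and using $0<\kappa<2H$, we obtain \eqref{eq:J}.

\emph{Step 3.} Apply Parseval's formula to $h(t)e^{-zt/2}$. For $\beta\in\{2H,1-\alpha\}$ we pair it with $t^\beta e^{-zt/2}\one_{t>0}$, whose Fourier transform is $\Gamma(1+\beta)w^{-1-\beta}$. For $\beta=0$ we pair it with $e^{-z|t|/2}$, whose Fourier transform is $z|w|^{-2}$. Since $1-\alpha\ge2H$, in each case the transform is $O(z^{2H-\beta}|w|^{-1-2H})$. So \eqref{eq:tests} follows from \eqref{eq:J}.
\end{proof}

\begin{lemma}\label{lem:tight}
Let $K$ be admissible with $Q(K)\le1$. If $z\le z_0$ and $|\hat\varrho(z)|\le z^{-1/2}$, then
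\[
\int_{1/z}^{2/z}g^2\lesssim z^\kappa .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rhohat} and \eqref{eq:z0}, $|\hat\nu(z)^2-c_H\Theta_z(K)|\lesssim z^H$. By \eqref{eq:tests}, $|\hat\nu(z)^2-\hat\nu_0(z)^2|\lesssim z^{\kappa-2H}$. Hence
\[
|\Theta_z(K)-\Theta_z(k)|\lesssim z^{\kappa-2H}.
\]
With $w=z/2+iy$, Plancherel's theorem and the bound $|\hat K|^2\le2|\hat k|^2+2|\hat g|^2$ give
\[
\Big|\int_0^\infty e^{-zt}K\,(K*h)\dd t\Big|\lesssim\int_\RR|\hat K(w)|^2|\hat h(w)|\dd y\lesssim J(z)+\sup_y|\hat h(w)|\lesssim z^{\kappa-2H},
\]
where we used \eqref{eq:J} and \eqref{eq:basic}. Therefore $\Theta^0_z(K):=\int_0^\infty e^{-zt}K\,(K*\nu_0)\dd t$ satisfies
\begin{equation}\label{eq:theta0}
|\Theta^0_z(K)-\Theta^0_z(k)|\lesssim z^{\kappa-2H}.
\end{equation}

Put $u=K/k$. The identity $2u(t)u(s)=u(t)^2+u(s)^2-(u(t)-u(s))^2$ yields the ground state representation
\[
2\Theta_z^0(K)=\int_0^\infty\nu W-\cD,\qquad \cD=\iint_{0<s<t}e^{-zt}k(t)k(s)\nu_0(t-s)\big(u(t)-u(s)\big)^2\dd s\dd t,
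\]
where
\[
W(t)=\mathrm B(\alpha,2H)\,t^{2H}e^{-zt}+\int_0^\infty t^{2H}e^{-z(1+x)t}(1+x)^{\alpha-1}x^{2H-1}\dd x .
\]
By \eqref{eq:tests} with $\beta=2H$, applied at $z$ and at $z(1+x)$, we have $|\int hW|\lesssim z^{\kappa-2H}$. For $K=k$ the term $\cD$ vanishes. So \eqref{eq:theta0} gives $\cD\lesssim z^{\kappa-2H}$.

Let $\pi_z$ be the probability measure $\Gamma(\alpha)^{-1}(2z)^\alpha e^{-2zt}k(t)\dd t$. For $s<t$,
\[
e^{-zt}\nu_0(t-s)\ge e^{-zt}t^{2H-1}\ge z^{1-2H}e^{-2zt-2zs}.
\]
Hence $\operatorname{Var}_{\pi_z}(u)\lesssim z^{4H}\cD\lesssim z^{\kappa+2H}$.

To bound the mean, write $2g=t^{1-\alpha}(h-g^2)$. By \eqref{eq:tests} with $\beta=1-\alpha$ and $\|g\|_2\le1$, we have $|\hat g(2z)|\lesssim z^{\alpha-1}$. Thus $|\int(u-1)\dd\pi_z|\lesssim z^{2H}$. Altogether,
\[
z^{2H}\int_{1/z}^{2/z}g^2\lesssim\int(u-1)^2\dd\pi_z\lesssim z^{\kappa+2H}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:liouville}
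Let $g\in L^2(0,\infty)$ and let $\mu$ be a finite measure on $[0,\infty)$. Assume that the measure $\nu_\infty=(\nu_0+2kg)\dd t+\mu$ is nonnegative, and that $\Phi(\hat\nu_\infty(iy))=0$ for almost every $y$. Then $\nu_\infty=\nu_0\dd t$.
\end{lemma}

\begin{proof}
By \eqref{eq:HY}, $\hat\nu_\infty=\hat\nu_0+f_1+f_2$, where $f_1$ is bounded, analytic and continuous up to the imaginary axis, and $f_2$ is in the Hardy space of exponent $p$ of the right half-plane. In particular, $\hat\nu_\infty(x+i\,\cdot)$ converges to its boundary values in $L^p_{\mathrm{loc}}(\RR\setminus\{0\})$ as $x\downarrow0$. On the positive real axis, as in \eqref{eq:basic},
\begin{equation}\label{eq:real}
\hat\nu_\infty(z)=\hat\nu_0(z)+O(1+z^{-H}).
\end{equation}

After a conformal map to the disc, all three summands belong to the Hardy space of exponent $2$. So $\hat\nu_\infty^2$ is the Poisson integral of its boundary values. By assumption, these lie on the two closed rays with arguments $\pm2\pi H$. Hence $\hat\nu_\infty^2$ takes values in the closed convex sector between the rays. It is not constant, by \eqref{eq:real}, so it takes values in the open sector. Since $\hat\nu_\infty$ is positive on the positive real axis, we get $|\arg\hat\nu_\infty|<\pi H$.

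The function $f=\hat\nu_\infty^{\,p}$ is therefore analytic with positive real part, and its boundary values are purely imaginary. By the local $L^p$ convergence above, $\Re f(x+i\,\cdot)\to0$ in $L^1_{\mathrm{loc}}(\RR\setminus\{0\})$. So the Herglotz measure of $f$ is concentrated at $0$. As $f$ is real on the real axis, $f(w)=c_1/w+c_2w$. Letting $z\to\infty$ in \eqref{eq:real} gives $c_2=0$. Letting $z\to0$ then gives $\hat\nu_\infty=\hat\nu_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blowup}]
We may assume $\eta_n\le1$. It suffices to show that every subsequence has a further subsequence along which $\|g_n\|_2\to0$. Write $\nu_n=K_n^2$.

\emph{Step 1: tightness.} Let $R\ge1/z_0$. We apply Lemma~\ref{lem:tight} with $1/z=2^jR$, for all $j\ge0$ such that $2^jR\le T_n$. Together with the hypothesis on $(T_n,\infty)$, this gives
\begin{equation}\label{eq:tight}
\limsup_{n\to\infty}\int_R^\infty g_n^2\lesssim R^{-\kappa}.
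\end{equation}
Passing to a subsequence, we may assume that $g_n\to g_\infty$ weakly in $L^2$, and that $g_n^2\dd t\to\mu$ weakly as finite measures on $[0,\infty)$. Put $K_\infty=k+g_\infty$ and $\nu_\infty=(\nu_0+2kg_\infty)\dd t+\mu$. For every $z>0$, the measures $e^{-zt}\nu_n\dd t$ converge weakly to $e^{-zt}\nu_\infty$. In particular $\nu_\infty\ge0$.

\emph{Step 2: the limit of $K_n^2$.} For fixed $R$, the Fourier transforms of $g_n^2$ and of $kg_n\one_{(0,R)}$ converge pointwise and boundedly. Together with \eqref{eq:HY}, this shows that $\hat\nu_n(i\,\cdot)\to\hat\nu_\infty(i\,\cdot)$ in $L^p_{\mathrm{loc}}(\RR\setminus\{0\})$. Since $p\ge4$, the functions $\Phi(\hat\nu_n(i\,\cdot))$ converge in $L^2_{\mathrm{loc}}(\RR\setminus\{0\})$. In the same space, $\hat K_n(i\,\cdot)\to\hat K_\infty(i\,\cdot)$ weakly. As $Q(K_n)\to0$, we conclude that
\[
\hat K_\infty(iy)\,\Phi(\hat\nu_\infty(iy))=0\quad\text{for almost every }y .
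\]
The function $w^\alpha\hat K_\infty(w)/(1+w)$ belongs to the Hardy space of exponent $2$. It is not identically zero, because $k\notin L^2(0,\infty)$. So its boundary values are nonzero almost everywhere. Lemma~\ref{lem:liouville} now gives $\nu_\infty=\nu_0\dd t$.

\emph{Step 3: the limit of $K_n$.} Fix $z\le z_0$. By \eqref{eq:rhohat}, \eqref{eq:z0} and the hypothesis on $\hat\varrho_n$, we have $\hat\nu_n(z)^2-c_H\Theta_z(K_n)\to0$. By Step 2, therefore, $\Theta_z(K_n)\to\Theta_z(k)$.

For $M\ge1$ and $s,v>0$, put $\theta=\theta(s,v)=\min\{M,k(s)/k(s+v)\}\in[1,M]$, and define
\[
\cD_M(K)=\int_0^\infty\!\!\int_0^\infty e^{-z(s+v)}\big(\theta^{1/2}K(s+v)-\theta^{-1/2}K(s)\big)^2\nu(v)\dd s\dd v .
\]
Expanding the square gives
\[
\cD_M(K)+2\Theta_z(K)=\iint\Big(e^{-zt}\theta(t-v,v)\one_{v<t}+\frac{e^{-z(t+v)}}{\theta(t,v)}\Big)\nu(t)\nu(v)\dd t\dd v .
\]
The function in brackets is $O(e^{-z(t+v)/2})$ and is continuous outside a Lebesgue null set. By Steps 1 and 2, the right-hand side for $K_n$ converges to its value for $k$. Hence $\cD_M(K_n)\to\cD_M(k)$.

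The integrand of $\cD_M(k)$ is at most $e^{-z(s+v)}\nu_0(s)\nu_0(v)$, and it vanishes once $M\ge k(s)/k(s+v)$. So $\cD_M(k)\to0$ as $M\to\infty$, by dominated convergence.

Now fix $0<a<b$, assume $z\le1/b$, and put $u_n=K_n/k$. Since $\|g_n\|_2\le1$,
\begin{equation}\label{eq:far}
\int_{1/z}^{3/z}(u_n-1)^2\lesssim z^{2H-1}.
\end{equation}
So for small $z$, the set $\mathcal V_n=\{v\in[1/z,2/z]:u_n(v)\ge1/2\}$ has measure at least $1/(2z)$. On this set $\nu_n\ge\nu_0/4$. If $s\in[a,b]$, $v\in\mathcal V_n$ and $M$ is large, then the square in $\cD_M(K_n)$ equals $k(s)k(s+v)(u_n(s+v)-u_n(s))^2$. Thus
\[
\int_a^b\!\!\int_{\mathcal V_n}\big(u_n(s+v)-u_n(s)\big)^2\dd v\dd s\le C\,\cD_M(K_n),
\]
with $C$ independent of $n$ and $M$. Letting $n\to\infty$ and then $M\to\infty$, we see that the left-hand side tends to zero. Combining this with \eqref{eq:far} and $|\mathcal V_n|\ge1/(2z)$ gives
\[
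\limsup_{n\to\infty}\int_a^b(u_n-1)^2\lesssim(b-a)\,z^{2H}.
\]
Since $z$ can be taken arbitrarily small, $g_n\to0$ in $L^2(a,b)$.

\emph{Step 4: conclusion.} By Step 2,
\[
\limsup_{n\to\infty}\int_0^ag_n^2\le2\limsup_{n\to\infty}\int_0^a(\nu_n+\nu_0)\lesssim a^{2H}.
\]
With Step 3 and \eqref{eq:tight}, we get $\limsup_n\|g_n\|_2^2\lesssim a^{2H}+b^{-\kappa}$ for all small $a$ and large $b$. This completes the proof.
\end{proof}

\end{document}
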